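# Simulation and Bisimilarity of Gap-Order Constraint Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Gap-order constraint systems are a standard abstraction of programs over the integers. Their model checking problems are well studied, but Mayr and Totzke left open whether the behaviours of two such systems can be compared algorithmically. We settle this question for simulation and for bisimilarity. First, we consider parity games in which each player updates integer variables of their own, and reduce them to finite games in which the player who overuses the *oldest* interval loses. Second, we deduce that strong and weak simulation between gap-order constraint systems are EXPTIME-complete. Third, we prove that strong and weak bisimilarity are $\Sigma^1_1$-complete, already with four variables that are only compared with each other and with zero. This reverses the usual situation, in which simulation is the harder problem. Finally, we show that simulation becomes undecidable if the two systems share one unknown initial value.

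## 1 Introduction

Simulation and bisimilarity are the basic tools for comparing an implementation with a specification. For systems with integer variables both are undecidable in general, since increments and zero tests suffice to encode a counter machine.

*Gap-order constraints* (Revesz 1993) have the form $x-y\ge k$ with $k\ge 0$. They can demand that a value grows, but not that it grows by exactly one. Systems with such guards, called *gap-order constraint systems* (GCSs), include the integral relational automata of Čerāns (1994) and monotonicity constraint systems over $\mathbb Z$. Their linear-time properties are decidable (Bozzelli and Pinchinat 2014). Mayr and Totzke (2016) proved that the logic EF is decidable as well, and hence so is bisimilarity between a GCS and a *finite* system. They left simulation and bisimilarity between two GCSs open. The next example shows why the usual finite abstractions do not answer the question.

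**Example 1.1.** A client $C$ and a server $S$ start with $x=0$ and $y=0$:

$$C:\quad c_0\xrightarrow{\ \mathsf{open}\ }c_1\xrightarrow{\ \mathsf{plan}\ [x'\ge0]\ }c_2,\qquad c_2\xrightarrow{\ \mathsf{req}\ [x>x'\ge0]\ }c_2,$$

$$S:\quad s_0\xrightarrow{\ \mathsf{open}\ [y'\ge0]\ }s_1\xrightarrow{\ \mathsf{plan}\ }s_2,\qquad s_2\xrightarrow{\ \mathsf{req}\ [y>y'\ge0]\ }s_2 .$$

Primed variables denote new values. The server fixes a quota when the session opens, and the client fixes its demand one step later. The two systems have the same traces. If we record only whether a value is zero or positive, they also simulate each other. Yet $S$ does not simulate $C$, because the client can choose $x>y$. Conversely, $C$ does simulate $S$. The outcome depends on which number is chosen first.

We show that the order of such choices is essentially all that the finite abstraction misses. Our contribution has three parts. (1) We solve in exponential time all parity games in which both players have integer variables and each player's moves are guarded by gap-order constraints over that player's variables. (2) We conclude that strong and weak simulation between GCSs are EXPTIME-complete. (3) We prove that bisimilarity is $\Sigma^1_1$-complete, and that simulation is undecidable when it is required for all values of a shared parameter.

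**Related work.** Order and gap-order constraints admit finite abstractions for linear-time properties, obtained by cutting off large distances (Čerāns 1994; Bozzelli and Pinchinat 2014; Felli, Montali, and Winkler 2022). Our arena is an abstraction of this kind. Demri and D'Souza (2007) handle infinite runs over $(\mathbb Z,<)$ by an $\omega$-regular condition that forbids certain infinite chains.

Games over $(\mathbb N,<)$ or $(\mathbb Z,<)$ are undecidable if the values of the two players can be compared. They are decidable in one-sided variants, where only one player chooses values that are compared over time (Exibard, Filiot, and Khalimov 2021; Bhaskar and Praveen 2022). From Exibard et al. we take the idea of inserting new values evenly between old ones. The use of a finite-memory strategy to turn an $\omega$-regular condition into a numerical bound also appears there and in Bojańczyk (2015). In our games both players choose unbounded values, so no single bound exists: the room that one player needs depends on the earlier choices of the other. Counters for both players occur in the countdown games of Kołodziejski and Klin (2022), with a fixed nesting order. Here the order arises during the play.

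For Petri nets and lossy channel systems, simulation and bisimilarity are both undecidable (Jančar 1995; Schnoebelen 2001). For many classes, bisimilarity reduces to simulation (Kučera and Mayr 2002). A reversal like ours is known for the *weak* relations on one-counter nets (Mayr 2003; Hofman, Mayr, and Totzke 2013). For GCSs it occurs without silent steps. Our lower bound for bisimilarity uses Defender's forcing (Jančar and Srba 2008).

**Paper structure.** Sec. 2 defines systems and games. Sec. 3 develops the finite abstraction, and Sec. 4 proves that it preserves the winner. Sec. 5 treats simulation, Sec. 6 contains the undecidability results, and Sec. 7 concludes.

## 2 Gap-Order Systems and Games

In this section we fix the model, the relations to be decided, and the games used to decide them.

**Model.** Let $V$ be a finite set of variables and $V'$ a primed copy of it. Assignments map variables to integers, and every integer constant denotes itself. All numbers in the input are written in binary.

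**Definition 2.1.** A *guard* over $V$ is a finite conjunction of constraints $u-v\ge k$, where $u,v\in V\cup V'\cup\mathbb Z$ and $k\in\mathbb N$.

Thus $u\le v$, $u<v$ and $u=v$ are guards. For assignments $\alpha,\alpha'$ of $V$, the pair $(\alpha,\alpha')$ interprets $V$ by $\alpha$ and $V'$ by $\alpha'$.

**Definition 2.2.** A *GCS* consists of finite sets of locations, variables and actions, and finitely many transitions $(\ell,a,\varphi,\ell')$, where $a$ is an action and $\varphi$ is a guard. A *configuration* is a pair $(\ell,\alpha)$ of a location and an assignment. There is a step $(\ell,\alpha)\xrightarrow{a}(\ell',\alpha')$ if $(\alpha,\alpha')\models\varphi$ for some transition $(\ell,a,\varphi,\ell')$.

When describing a concrete system, as in Ex. 1.1, we omit the conjunct $x'=x$ for variables that do not change. A disjunction of guards stands for several transitions.

**Verification problems.** A relation $R$ between configurations is a *simulation* if, whenever $s\mathrel R t$ and $s\xrightarrow a s'$, there is a step $t\xrightarrow a t'$ with $s'\mathrel R t'$. It is a *bisimulation* if its inverse is a simulation too. We write $s\preceq t$ if some simulation relates $s$ to $t$, and $s\sim t$ if some bisimulation does. The *weak* variants use a silent action $\tau$. There, a step $a\ne\tau$ may be answered by a sequence of steps in $\tau^*a\tau^*$, and a step $\tau$ by a sequence in $\tau^*$. In each case the task is to decide whether two given configurations of two given GCSs are related.

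**Games.** The two systems in a simulation game never read each other's variables. The following definition keeps only this feature.

**Definition 2.3.** A *separated game* has finitely many locations $L=L_0\uplus L_1$, variables $V_0\uplus V_1$, and edges $(\ell,\varphi,\ell')$, where $\varphi$ is a guard over $V_i$ if $\ell\in L_i$. Each location has a priority in $\mathbb N$. An initial location and initial values of all variables are given.

At a location in $L_i$, player $i$ picks an outgoing edge and new values for $V_i$ that satisfy its guard. The other variables keep their values. Both players see the entire play. A player who cannot move loses. Player 0 wins an infinite play iff the highest priority that occurs infinitely often is even.

## 3 A Finite Abstraction

Throughout Secs. 3 and 4 we fix a separated game $\mathcal G$ with at most $n\ge1$ variables. Let $M\ge0$ be least such that the integer interval $[-M,M]$ contains all initial values and all constants that occur as $u$ or $v$ in a constraint $u-v\ge k$. Let $K$ be the maximum of $1$ and all the numbers $k$.

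We keep the values in $[-M,M]$ exactly. For the other values we keep only their order.

**Definition 3.1.** Two assignments $\beta,\gamma$ of a set $U$ of variables have the same *type* if
$$\beta(u)\le\beta(v)\iff\gamma(u)\le\gamma(v)\qquad\text{for all }u,v\in U\cup[-M,M].$$
An assignment $\gamma$ is *sparse* if any two distinct numbers in $\gamma(U)\cup[-M,M]$ that are not both in $[-M,M]$ differ by at least $K$.

There are at most $((2M+3)|U|)^{|U|}$ types, and each contains a sparse assignment. Sparse assignments satisfy the most guards:

**Lemma 3.2.** *If $\beta$ satisfies a guard $\varphi$, and $\gamma$ is sparse and has the type of $\beta$, then $\gamma$ satisfies $\varphi$.*

*Proof.* Let $u-v\ge k$ be a conjunct of $\varphi$. If $\beta(u)=\beta(v)$, then $k=0$ and $\gamma(u)=\gamma(v)$. If both values lie in $[-M,M]$, then $\gamma$ agrees with $\beta$ on $u$ and $v$. Otherwise $\beta(u)>\beta(v)$, because $k\ge0$. Hence $\gamma(u)>\gamma(v)$, and these two numbers are not both in $[-M,M]$. So $\gamma(u)-\gamma(v)\ge K\ge k$. ∎

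**The arena.** An *abstract position* is a triple $(\ell,\eta_0,\eta_1)$, where $\eta_i$ is a type over $V_i$. If $\ell\in L_i$, an *abstract move* consists of an edge $(\ell,\varphi,\ell')$ and a type $\theta$ over $V_i\cup V_i'$, such that $\theta$ restricts to $\eta_i$ and some assignment of type $\theta$ satisfies $\varphi$. The move changes $\ell$ to $\ell'$, and $\eta_i$ to the primed part of $\theta$.

By Lem. 3.2, a move can be checked on one sparse assignment, so the arena can be built in exponential time. Every play of $\mathcal G$ yields an abstract play, its *abstraction*. The converse fails, since an abstract play may shrink an interval forever. We now track how intervals shrink.

**Definition 3.3.** Let $\alpha$ be an assignment of $V_i$. A *span* of $\alpha$ is an interval $[p,q]$ with $p<q$ whose endpoints both lie in
$$\{M\}\cup\{\alpha(x)\mid\alpha(x)>M\}\qquad\text{or both in}\qquad\{-M\}\cup\{\alpha(x)\mid\alpha(x)<-M\}.$$
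It *belongs* to player $i$. In a move from $\alpha$ to $\alpha'$, the *parent* of a span of $\alpha'$ is the smallest span of $\alpha$ that contains it. If no span of $\alpha$ contains it, it is a *root*. The step from a parent to its child is *strict* if the two intervals differ. Each span of the player who does not move is its own parent.

We *name* a span by the variables, or the constant $\pm M$, at its endpoints. Names, parents and strictness depend only on types, so they are defined for abstract plays too. At any time there are at most $n^2$ spans, and initially there are none.

Time $t$ is the moment after the $t$-th move. The spans at all times of a play form a forest. A span, or a branch of the forest, is *born* at the time of its root. Everything born at time $t$ belongs to the player who made the $t$-th move. The *wear* of a span is the number of strict steps between its root and itself. An infinite branch is *bad* if it has infinitely many strict steps.

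**Lemma 3.4.** *Consider a play of $\mathcal G$, and let $b$ bound the absolute values of all variables before time $t$. Then every span born before time $t$ has wear at most $b$. In particular, no branch is bad.*

*Proof.* The root of such a span has length at most $b$. Lengths are positive integers, never grow along a branch, and drop at each strict step. ∎

Conversely, a player can ensure that each strict step costs only a constant factor. Let $\lambda=2(n+1)$.

**Lemma 3.5.** *Let $\alpha$ be an assignment of $V_i$ whose spans all have length at least $\lambda K$. Let $\theta$ be a type over $V_i\cup V_i'$ that restricts to the type of $\alpha$, and let $R\ge K$ be an integer. Then there is an assignment $\alpha'$ such that*

1. *$(\alpha,\alpha')$ is sparse and has type $\theta$;*
2. *every root of $\alpha'$ has length at least $R$; and*
3. *every other span of $\alpha'$ has at least $1/\lambda$ times the length of its parent.*

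*Proof.* The new values in $[-M,M]$ are fixed by $\theta$. We describe the values above $M$; those below $-M$ are chosen symmetrically.

Let $p_0=M$, and let $p_1<\dots<p_r$ be the values of $\alpha$ above $M$. For each new value above $M$, the type $\theta$ says whether it equals some $p_j$, lies strictly between some $p_j$ and $p_{j+1}$, or exceeds $p_r$. It also fixes the order of the new values.

Consider an interval $[p_j,p_{j+1}]$, of length $g\ge\lambda K$, and put $\delta=\lfloor g/(n+1)\rfloor$. Then $\delta\ge g/\lambda\ge K$. At most $n$ distinct new values lie strictly inside the interval. We place them at $p_j+\delta,\ p_j+2\delta,\dots$, which cuts the interval into pieces of length at least $\delta$. We place the distinct new values above $p_r$ at $p_r+R,\ p_r+2R,\dots$. This gives (1).

The upper endpoint of a root exceeds $p_r$, which gives (2). Any other span contains at least one piece of every interval $[p_j,p_{j+1}]$ inside its parent, since the parent is smallest. Summing over these intervals gives (3). ∎

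A player whose moves create a bad branch cannot carry them out in $\mathcal G$. If both players do so, we blame the one whose branch was born first.

**Definition 3.6.** The *abstract game* $\widehat{\mathcal G}$ is played on the arena above, starting from the initial location and the types of the initial values. A player who cannot move loses. If an infinite play has a bad branch, then the player who owns the earliest-born bad branches loses. Otherwise the priorities decide, as in $\mathcal G$.

**Example 3.7.** In Ex. 1.1 we have $M=0$ and $K=1$. To test whether $S$ simulates $C$, let one player move in $C$ and the other answer in $S$. Suppose both choose positive values and keep them positive. Then $[0,y]$ is born at time 2 and $[0,x]$ at time 3. Repeating $\mathsf{req}$ makes both branches bad, so the player of $S$ loses. With the roles of the systems exchanged, $[0,y]$ is born at time 1 and $[0,x]$ at time 4, and again the player of $S$ loses. This matches $C\not\preceq S$ and $S\preceq C$.

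## 4 Solving Separated Games

We first solve $\widehat{\mathcal G}$, and then transfer winning strategies to $\mathcal G$. We use three standard facts.

- A Büchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities (Piterman 2007).
- A condition on which of $m$ colours occur infinitely often is recognized by a deterministic parity automaton with the same bounds, via latest appearance records.
- A parity game of size $N$ with $d$ priorities is positionally determined and can be solved in time $N^{O(d)}$.

For the last two see Grädel, Thomas, and Wilke (2002).

**Lemma 4.1.** *One player has a finite-memory winning strategy in $\widehat{\mathcal G}$, and this player can be determined in exponential time.*

*Proof.* The *rank* of a span at a given time is the number of distinct birth times of current spans that are earlier than its own. Ranks are below $n^2$. A deterministic automaton with exponentially many states can maintain them, since children inherit the birth order of their parents and roots come last.

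Along a branch the rank never increases, so every infinite branch has a limit rank. Of two infinite branches, one is born earlier iff it has the smaller limit rank. For $i\in\{0,1\}$ and $j<n^2$, let $E_{i,j}$ be the set of plays in which player $i$ has a bad branch of limit rank $j$. The winner of an infinite play is determined by the sets $E_{i,j}$ that contain it and by the locations it visits infinitely often.

On plays annotated with ranks, $E_{i,j}$ is recognized by a Büchi automaton with $O(n^2)$ states. It guesses a time and a span of player $i$, follows a sequence of children of rank $j$, and accepts if infinitely many of these steps are strict. We determinize these $2n^2$ automata and run them in parallel. The winner then depends only on which of polynomially many colours occur infinitely often, where a colour is a location or a priority of one of the automata.

Hence the winning condition is recognized by a deterministic parity automaton with exponentially many states and polynomially many priorities. Its product with the arena is a parity game that can be solved in exponential time. A positional strategy in the product is a finite-memory strategy in $\widehat{\mathcal G}$. ∎

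The next lemma is the central step. It bounds the wear of the winner's spans in terms of the wear of *older* spans of the opponent. Younger spans of the opponent play no role, which matters because their lengths are not yet known when the winner has to choose a value. The proof is a Ramsey argument of the kind used for size-change termination (Lee, Jones, and Ben-Amram 2001).

**Lemma 4.2.** *Let $\sigma$ be a finite-memory winning strategy of player $i$ in $\widehat{\mathcal G}$. For every $b\in\mathbb N$ there is $B(b)\in\mathbb N$ with the following property. If a finite play consistent with $\sigma$ contains a span of player $i$ that is born at time $t$ and has wear above $B(b)$, then it contains a span of player $1-i$ that is born before time $t$ and has wear above $b$.*

*Proof.* For times $u<v$, let $f_{uv}$ be the partial map that sends the name of a span at time $v$ to the name of its ancestor at time $u$, if there is one. Let $S_{uv}$ be the set of names in its domain for which the path from that ancestor has a strict step. We call $(f_{uv},S_{uv})$ the *profile* of $(u,v)$. There are finitely many profiles, and $f_{uw}=f_{uv}\circ f_{vw}$ for $u<v<w$.

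Take a span of player $i$ born at time $t$, and the path leading to it from its root. Consider the times at which this path has just made a strict step. If the wear exceeds a suitable number $B(b)$, the pigeonhole principle and Ramsey's theorem yield such times $u_0<u_1<\dots<u_{b+2}$ with two properties:

- the position, the memory state of $\sigma$, and the name $s$ of the span on the path are the same at all $u_j$;
- all pairs $(u_j,u_l)$ with $j<l$ have the same profile $(f,S)$.

The number $B(b)$ depends only on $b$, the arena and $\sigma$. We have $t<u_0$, $f\circ f=f$, $f(s)=s$ and $s\in S$.

Form an infinite play by following the given one up to time $u_0$ and then repeating the moves between $u_0$ and $u_1$ forever. This play is consistent with $\sigma$, and every repetition has profile $(f,S)$. So the spans named $s$ lie on a bad branch of player $i$, born at time $t$. Since $\sigma$ is winning, player $1-i$ has a bad branch born at some time $t'<t$.

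Let $x_0,x_1,\dots$ be the names on that branch at the start of each repetition. Then $x_j=f(x_{j+1})$ for all $j$, and therefore
$$x_j=f(f(x_{j+2}))=f(x_{j+2})=x_{j+1}.$$
So all $x_j$ equal one name $x$, with $f(x)=x$. As the branch is bad, $x\in S$.

Now return to the given play, which agrees with the infinite one up to time $u_0$. The span named $x$ at time $u_0$ belongs to player $1-i$ and is born at time $t'$. For each $j$, the span named $x$ at time $u_{j+1}$ descends from the one at time $u_j$ through a strict step. So the span named $x$ at time $u_{b+2}$ has wear above $b$. ∎

We can now state the main result.

**Theorem 4.3.** *The winner of $\widehat{\mathcal G}$ has a winning strategy in $\mathcal G$. Hence separated games are determined, and their winner can be computed in exponential time.*

*Proof.* By Lem. 4.1, some player $i$ has a finite-memory winning strategy $\sigma$ in $\widehat{\mathcal G}$. For a play of $\mathcal G$, let $b_t$ be the largest absolute value of a variable before time $t$, and put $B_t=B(b_t)$. This number is known when the $t$-th move is made. Player $i$ maintains two invariants:

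- **(I1)** the abstraction of the play is consistent with $\sigma$;
- **(I2)** every span of player $i$ that is born at time $t$ and has wear $w$ has length at least $K\lambda^{B_t+1-w}$.

Both hold initially, and moves of the opponent preserve them.

Suppose player $i$ has to make the $T$-th move. Consider a current span of player $i$, born at time $t$. By Lem. 3.4, no span born before $t$ has had wear above $b_t$. By (I1) and Lem. 4.2, our span therefore has wear at most $B_t$. By (I2), its length is at least $\lambda K$.

Since $\sigma$ is winning, it prescribes an abstract move, consisting of an edge and a type $\theta$. Player $i$ takes this edge and chooses the new values by Lem. 3.5, with $R=K\lambda^{B_T+1}$. By item (1) of that lemma and Lem. 3.2, the guard holds and (I1) is preserved. By items (2) and (3), so is (I2).

Thus player $i$ can always move, and wins every play that ends. An infinite play has no bad branch, by Lem. 3.4. Its abstraction is won by player $i$, so its priorities favour player $i$. ∎

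## 5 Simulation

The simulation game of two GCSs is separated, so Thm. 4.3 applies to it.

**Theorem 5.1.** *Strong and weak simulation between GCSs are EXPTIME-complete.*

*Proof. Upper bound.* Rename the variables so that the two systems share none. Player 1, Spoiler, owns the variables of the first system. Player 0, Duplicator, owns those of the second.

Spoiler's locations are the pairs $(p,q)$ of locations of the two systems. Each transition $(p,a,\varphi,p')$ of the first system gives an edge with guard $\varphi$ from $(p,q)$ to a location $(p',q,a)$ of Duplicator. Each transition $(q,a,\psi,q')$ of the second gives an edge with guard $\psi$ from $(p',q,a)$ to $(p',q')$. Spoiler's locations have priority 2 and Duplicator's have priority 1. This is the usual simulation game: Duplicator wins iff the initial configurations are related by $\preceq$.

For weak simulation, the third component of Duplicator's locations records the action she still owes, or $\varepsilon$ if she owes none. A $\tau$-step of Spoiler sets it to $\varepsilon$. Duplicator may take $\tau$-transitions, which leave it unchanged, or a transition with the owed action, which changes it to $\varepsilon$. From $(p,q,\varepsilon)$ she may return to $(p,q)$, keeping her values. The priorities make her lose if she never returns. So her answers are exactly the finite sequences allowed by the definition.

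Both games have polynomial size, and Thm. 4.3 decides them in exponential time.

*Lower bound.* Acceptance by alternating Turing machines in polynomial space is EXPTIME-hard (Chandra, Kozen, and Stockmeyer 1981). We may assume that every configuration that is neither accepting nor rejecting has a successor.

Each of the two systems stores the state and the head position in its location, and each tape cell in a variable. Every rule of the machine is an action, whose guard tests and updates the scanned cell by equalities. In an existential state, both systems offer all applicable rules. In a universal state, both first perform an action $\mathsf{ask}$, during which the second system picks an applicable rule and stores it in its location. The first system then offers all applicable rules. The second answers the stored rule by executing it. It answers any other rule by moving to a location $\top$ that has a loop for every action. In an accepting state, only the first system has an action $\mathsf{err}$.

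So Spoiler makes the existential choices and must follow Duplicator's universal choices. He wins iff the machine accepts. The action $\tau$ is not used, so the bound holds for both relations. ∎

## 6 Bisimilarity and Parameters

In a simulation game, a player never suffers from choosing values too far apart. In a bisimulation game Spoiler may change sides, and can thereby insist that two values are equal. We show that this makes the problem highly undecidable.

**Counter programs.** A *counter program* has counters over $\mathbb N$, initially zero. Each instruction $\ell$ either halts or acts on one counter $c$. In the latter case it increments $c$, or branches on whether $c=0$ and decrements $c$ if it is positive, or *guesses* an arbitrary new value for $c$.

It is $\Sigma^1_1$-hard to decide whether a program with three counters has an infinite run (cf. Apt and Plotkin 1986). Indeed, it is $\Sigma^1_1$-hard to decide whether a primitive recursive tree over $\mathbb N$ has an infinite branch (Rogers 1967). A program can guess a branch entry by entry and halt when it leaves the tree. One counter receives the guesses, and two suffice for the rest of the computation (Minsky 1967).

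A guard cannot say that $y\ge0$ is the correct new value of $c$. But a disjunction of guards can say that it is *not*:

$$\mathit{wrong}_\ell=\begin{cases}(c-y\ge0)\ \vee\ (y-c\ge2)&\text{for an increment,}\\ (c-y\ge2)\ \vee\ (y-c\ge0\wedge y-0\ge1)&\text{for a test and decrement,}\\ \text{false}&\text{for a guess.}\end{cases}$$

Below, a *commit* transition has the action $\mathsf{go}$, sets $c'=y$, and leads to the instruction that follows $\ell$. For a test, the guard $c=0$ or $c>0$ selects this instruction.

**Theorem 6.1.** *Strong and weak bisimilarity between GCSs are $\Sigma^1_1$-complete. Hardness holds for four variables and guards that use only $<$, $\le$, $=$ and the constant $0$.*

*Proof.* Being a strong or weak bisimulation is an arithmetical property of a relation, so both problems are in $\Sigma^1_1$.

For hardness, take a program with three counters and add a variable $y$. For each instruction $\ell$ we use locations $\ell^{L}$ and $\ell^{R}$. If $\ell$ halts, the only transition from these is $\ell^L\xrightarrow{\mathsf{err}}\bot$, where $\bot$ has no transitions. Otherwise we add locations $U_\ell,D_\ell,C^L_\ell,C^R_\ell$ and the following transitions, where $X\in\{L,R\}$.

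| Source | Action | Guard | Target |
|---|---|---|---|
| $\ell^L$ | $a$ | $y'=y$ | $U_\ell$ |
| $\ell^L,\ \ell^R$ | $a$ | $y'\ge0$ | $D_\ell$ |
| $U_\ell,\ D_\ell$ | $b$ | $y'\ge0$ | $C^L_\ell$ |
| $D_\ell$ | $b$ | $y'=y$ | $C^R_\ell$ |
| $C^X_\ell$ | $\mathsf{go}$ | commit | copy $X$ of the next instruction |
| $C^L_\ell$ | $\mathsf{err}$ | $\mathit{wrong}_\ell$ | $\bot$ |
| $C^X_\ell$ | $\mathsf{down}$ | $y'=y$ | $P$ |
| $P$ | $\mathsf{down}$ | $0\le y'<y$ | $P$ |

Write configurations as $(\text{location},\bar c,y)$. We claim that $(\ell^L,\bar c,y)\sim(\ell^R,\bar c,y)$ iff the program has an infinite run from $(\ell,\bar c)$.

($\Rightarrow$) The instruction $\ell$ does not halt, since otherwise $\mathsf{err}$ would distinguish the two sides. The step from $\ell^L$ to $U_\ell$ must be answered by a step to $D_\ell$. So $(U_\ell,\bar c,y)\sim(D_\ell,\bar c,v)$ for some $v\ge0$. The step from $D_\ell$ to $C^R_\ell$ must be answered too, so $(C^L_\ell,\bar c,v')\sim(C^R_\ell,\bar c,v)$ for some $v'\ge0$.

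The longest sequences of $\mathsf{down}$-steps from these two configurations have lengths $v'+1$ and $v+1$. Hence $v'=v$. The right side has no $\mathsf{err}$-step, so $v$ is a correct new value of the counter. Each side has exactly one $\mathsf{go}$-step. These steps lead to a bisimilar pair of the original form, for a successor of $(\ell,\bar c)$. Repeating the argument yields an infinite run.

($\Leftarrow$) For every $(\ell,\bar c)$ that has an infinite run, let $v$ be the new counter value in the first step of such a run. Take the identity relation together with the following pairs, for all $y$:

$$\big((\ell^L,\bar c,y),(\ell^R,\bar c,y)\big),\qquad\big((U_\ell,\bar c,y),(D_\ell,\bar c,v)\big),\qquad\big((C^L_\ell,\bar c,v),(C^R_\ell,\bar c,v)\big).$$

In the first pair, the step to $U_\ell$ is answered by the step to $D_\ell$ with value $v$. In the second, the step to $C^R_\ell$ is answered by the step to $C^L_\ell$ with value $v$. In the third, $\mathsf{err}$ is disabled and the $\mathsf{go}$-steps lead to a pair of the first kind. Every other step can be answered so that the two sides become identical. So the relation is a bisimulation, which proves the claim.

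The action $\tau$ is not used, so the reduction also applies to weak bisimilarity. Finally, the values at $\bot$ are irrelevant. We may therefore replace $y-c\ge2$ by $c<y'<y$, and $c-y\ge2$ by $y<y'<c$. ∎

Thm. 5.1 decides simulation for each given pair of configurations. The next result shows that one cannot compute a description of the whole preorder by gap-order formulas, or even in Presburger arithmetic. The reason is that a shared bound lets Spoiler test equality without changing sides.

**Theorem 6.2.** *For locations $p,q$ of two GCSs, let $p(N)$ and $q(N)$ be the configurations in which a designated variable $z$ has value $N$ and all others are zero. It is undecidable whether $p(N)\preceq q(N)$ for all $N\in\mathbb N$.*

*Proof.* We reduce from non-halting of two-counter programs without guesses. Both systems have the two counters and variables $y$ and $z$, where $z$ never changes. Both start at the first instruction.

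For each non-halting instruction $\ell$, both systems have a transition $\ell\xrightarrow{a\ [0\le y'\le z]}C_\ell$. From $C_\ell$ there are three options:

- a commit transition;
- a $\mathsf{down}$-step to a location with a $\mathsf{down}$-loop guarded by $0\le y'<y$;
- an $\mathsf{up}$-step to a location with an $\mathsf{up}$-loop guarded by $y<y'\le z$.

Only the first system has an $\mathsf{err}$-step at halting instructions. Only the second has the transitions $C_\ell\xrightarrow{\mathsf{go}\ [\mathit{wrong}_\ell]}\top$, where $\top$ has a loop for every action.

Suppose the program halts, and let $N$ bound all its counter values. Spoiler always proposes the correct value of $y$. If Duplicator answers with a smaller value he wins by $\mathsf{down}$-steps, and if she answers with a larger one he wins by $\mathsf{up}$-steps. So she must copy his values and cannot reach $\top$. He then wins by $\mathsf{err}$.

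Suppose the program does not halt, and let $N$ be arbitrary. Duplicator copies every move until Spoiler commits a wrong value, and then moves to $\top$. Before that, no halting instruction is reached. So $p(N)\preceq q(N)$. ∎

## 7 Conclusion

Simulation between gap-order constraint systems is EXPTIME-complete, as it already is for systems whose variables are bounded. Bisimilarity is $\Sigma^1_1$-complete. The upper bound holds for all parity games in which the two players' variables are never compared. It rests on one observation: the winner can make each new interval large enough to outlast all older intervals of the opponent.

**Future work.** We do not know the least number of variables for which bisimilarity is undecidable. It would also be useful to have tight bounds on the values that a winning strategy needs, since those given by Lem. 4.2 are large. Finally, one may ask whether separated games remain decidable over other domains, such as strings with the prefix order.
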